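# The lower K-theory of three-dimensional crystallographic groups, without fundamental domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farley and Ortiz proved a splitting formula for the lower algebraic K-theory of three-dimensional crystallographic groups, and computed this K-theory for the 73 split groups. We give short proofs of both results. The computation follows from a closed formula valid for all 219 groups. It also corrects one entry of their tables.

## 1. Results

Let $\Gamma$ be a crystallographic group of isometries of $X=\mathbb R^3$. Let $L$ be its translation lattice and $H=\pi(\Gamma)$ its point group, where $\pi$ takes the linear part. The group is *split* if $\Gamma=L\rtimes H$ for a suitable origin. We write $C_m$ and $D_m$ for the cyclic and dihedral groups of orders $m$ and $2m$, and $A^\infty$ for a countably infinite direct sum of copies of $A$.

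Let $Wh_n(G)$ denote $Wh(G)$, $\widetilde K_0(\mathbb ZG)$ or $K_n(\mathbb ZG)$ for $n=1$, $n=0$ or $n<0$. Let $H_*^G(-;\mathbf K)$ be the Davis–Lück homology theory [DL], with $H_n^G(G/V;\mathbf K)=K_n(\mathbb ZV)$. The theory $H_n^G(Y;\mathbf{Wh})=H_n^G(EG\times Y\to Y;\mathbf K)$ has coefficients $Wh_n(V)$. Put
$$N_n(V)=H_n^V(E_{\rm fin}V\to \mathrm{pt};\mathbf K).$$
The space $X$ is a model for $E_{\rm fin}V$ for every $V\le\Gamma$.

For a line $\ell\subset X$, let $\Gamma_\ell$ be its stabilizer and $F_\ell$ its pointwise stabilizer. Then $F_\ell$ is $C_m$ or $D_m$ with $m\in\{1,2,3,4,6\}$. Call $\ell$ **thick** if $|F_\ell|$ is not square-free, that is, if $F_\ell$ is $C_4$, $D_2$, $D_4$ or $D_6$.

**Theorem A (splitting formula).** *For every $\Gamma$ and every $n\le1$,*
$$K_n(\mathbb Z\Gamma)\cong H_n^\Gamma(E_{\rm vc}\Gamma;\mathbf K)\cong H_n^\Gamma(X;\mathbf K)\oplus\bigoplus_{\ell}N_n(\Gamma_\ell),$$
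*where $\ell$ runs over the $\Gamma$-orbits of lines. Only thick lines contribute, and they form finitely many orbits. The same formula holds for $Wh_n(\Gamma)$, with $\mathbf{Wh}$ in place of $\mathbf K$.*

Any set of orbits containing the thick ones can therefore serve as the index set. This includes the set $\mathcal T''$ of [FO].

To evaluate the formula, define the following invariants.

- $c=c(\Gamma)$ is the number of conjugacy classes of cyclic subgroups of order 6.
- $d$ is the number of orbits of *oriented* lines with $F_\ell\cong D_4$.
- $\varepsilon=1$ if $\Gamma$ contains a rotation of order 6 whose axis is reversed by no element of $\Gamma$. Otherwise $\varepsilon=0$.
- $\delta=1$ if $\Gamma$ is P622, the split group whose point group is the rotation group $D_6$. Otherwise $\delta=0$.
- $T=\bigoplus_x\kappa(G_x)$. Here $x$ runs over the orbits of centres of inversions in $\Gamma$, the group $G_x$ consists of the rotations in $\Gamma$ fixing $x$, and $\kappa$ is given below.

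| $G$ | $C_1,C_2,C_3,D_3$ | $C_4,D_2,A_4$ | $D_4,S_4$ | $C_6,D_6$ |
|---|---|---|---|---|
| $\kappa(G)$ | $0$ | $\mathbb Z/2$ | $\mathbb Z/4$ | $(\mathbb Z/2)^2$ |

For $n=0,1$, put $U_n=(\mathbb Z/2)^\infty\oplus NK_n(\mathbb ZD_4)^d$ if $\Gamma$ has a thick line, and $U_n=0$ otherwise.

**Theorem B (closed formula).** *For every $\Gamma$, split or not, $K_n(\mathbb Z\Gamma)=0$ for $n\le-2$, and*
$$K_{-1}(\mathbb Z\Gamma)\cong\mathbb Z^{c}\oplus(\mathbb Z/2)^\delta,\qquad \widetilde K_0(\mathbb Z\Gamma)\cong\mathbb Z^\varepsilon\oplus T\oplus U_0,\qquad Wh(\Gamma)\cong U_1 .$$

Weibel [We] showed that $NK_0(\mathbb ZD_4)\cong(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty$, and that $NK_1(\mathbb ZD_4)$ is countably infinite of exponent 2 or 4. As in [FO], the latter group remains in the answer.

**Theorem C (the 73 split groups).** *Among the split groups, $\varepsilon=1$ exactly for* P6 *and* P6mm. *The other invariants are as follows, where $T=(\mathbb Z/2)^a\oplus(\mathbb Z/4)^b$ and blank entries are zero.*

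| Point group | Lattices or groups | Thick line | $d$ | $c$ | $(a,b)$ |
|---|---|---|---|---|---|
| $1,\bar1,2,m,2/m,222,\bar4,3,32,3m,23$ | all 25 | no | | | |
| $mm2,4,422,\bar42m,432,\bar43m$ | all 19 | yes | | | |
| $4mm$ | P, I | yes | 4, 2 | | |
| $mmm$ | P, I, F, C | yes | | | (8,0), (4,0), (2,0), (4,0) |
| $4/m$ | P, I | yes | | | (4,0), (2,0) |
| $4/mmm$ | P, I | yes | 2, 1 | | (2,4), (1,2) |
| $m\bar3$ | P, I, F | yes | | 2 | (4,0), (2,0), (2,0) |
| $m\bar3m$ | P, I, F | yes | 2, 1, 1 | 2 | (0,4), (0,2), (1,2) |
| $\bar3,\ \bar3m$ | all 5 | no | | 2 | |
| $6,\ 622$ | hexagonal | no | | 1 | |
| $6mm$ | hexagonal | yes | | 1 | |
| $\bar6$ | hexagonal | no | | 6 | |
| $\bar6m2$ | $\mathrm P\bar6m2$, $\mathrm P\bar62m$ | yes | | 6, 4 | |
| $6/m$ | hexagonal | no | | 7 | (4,0) |
| $6/mmm$ | hexagonal | yes | | 7 | (6,0) |

We use the classical list of the 73 groups and their Hermann–Mauguin names [IT]. The lattices P, I, F, C are those numbered 1, 2, 3, 4 in [FO].

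### Previous work

Pearson [Pe] treated dimension two. Alves and Ontaneda [AO] proved the splitting formula for the Whitehead group. Farley and Ortiz [FO] proved Theorem A and computed the K-groups of the 73 split groups. I know of no other proof of their results.

For Theorem A, they build $E_{\rm vc}\Gamma$ as the join of $X$ with infinitely many cellulated planes and analyse the stabilizers of its cells. For the computation, they construct seven fundamental polyhedra and twelve planar fundamental domains. They then pass to subgroups one at a time, tabulating the stabilizers of cells and lines.

### What is new

1. Theorem A is proved by one comparison argument applied to the discrete set of all lines (§3). No model of $E_{\rm vc}\Gamma$ is constructed.
2. Theorem B replaces the group-by-group computation and also covers the 146 non-split groups. For a split group, its invariants are read off from a few points of the torus $X/L$ (§7).
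3. The result agrees with the tables in [FO, §10], with two changes.
   - For P622, called $(D_6^+)_5$ there, $K_{-1}$ is $\mathbb Z\oplus\mathbb Z/2$ and not $\mathbb Z$. The map $K_{-1}(\mathbb ZC_6)\to K_{-1}(\mathbb ZD_6)$ is taken in [FO, §7] to be an isomorphism, but it is multiplication by 2 (Lemma 3).
   - The group $NK_1(\mathbb ZD_6)$, left undetermined there, is $(\mathbb Z/2)^\infty$ (Lemma 1).

Comparisons with [FO] refer to its arXiv version. No result of that paper is used below.

The idea that only a few lines matter comes from [AO] and [FO]. Our comparison argument is a variant, in a range of degrees, of the transitivity principle of [FJ1]. The use of Milnor squares and hyperelementary induction follows [LO], [We] and [FO].

## 2. Quoted results

Apart from the general theorems in (Q1), the inputs concern only finite groups, virtually cyclic groups and rings.

By a *rotation group* we mean one of the eleven groups in the table for $\kappa$. All of them except $C_6$ and $D_6$ embed in $S_4$. A finite subgroup of $\Gamma$ that contains an inversion is $G\times C_2$ for a rotation group $G$. Any other finite subgroup is isomorphic to a rotation group, via $g\mapsto\det(\pi g)\,\pi g$.

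**(Q1)** The map $H_n^\Gamma(E_{\rm vc}\Gamma;\mathbf K)\to K_n(\mathbb Z\Gamma)$ is bijective for $n\le1$ [FJ1]. For every group $G$, the map $H_*^G(E_{\rm fin}G;\mathbf K)\to H_*^G(E_{\rm vc}G;\mathbf K)$ is split injective [Ba].

**(Q2)** Let an infinite group $V$ act properly and isometrically on a line, with kernel $F$. Write its orientation-preserving subgroup as $F\rtimes_\alpha\mathbb Z$. If this subgroup is all of $V$, then $N_n(V)\cong NK_n(\mathbb ZF,\alpha)\oplus NK_n(\mathbb ZF,\alpha^{-1})$. Otherwise $N_n(V)\cong NK_n(\mathbb ZF,\alpha)$. See [DQR, Theorem 1.5 and Lemma 3.1] and [DKR].

**(Q3)** For finite $F$, the group $NK_n(\mathbb ZF,\alpha)$ vanishes if $n\le-1$ [FJ2]. It also vanishes if $n\le1$ and $|F|$ is square-free [Ha, JR].

For $n=0,1$, the groups $NK_n(\mathbb ZC_4)$ and $NK_n(\mathbb ZD_2)$ are $(\mathbb Z/2)^\infty$ [We]. So is $N_n\big((D_2\times C_2)*_{D_2}D_4\big)$ [LO, §6]. By (Q2), this last group is $NK_n(\mathbb ZD_2,\alpha)$ with $\alpha$ of order 2.

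**(Q4)** For finite $F\le\Gamma$, we have $Wh(F)=0$ and $K_n(\mathbb ZF)=0$ for $n\le-2$. Moreover:

- $\widetilde K_0(\mathbb ZG)=0$ for every rotation group $G$;
- $K_{-1}(\mathbb ZG)=0$ for $G\le S_4$;
- $\widetilde K_0(\mathbb Z[G\times C_2])\cong\kappa(G)$ for $G=D_2,D_4,D_6,S_4$.

See [Ca], [CR, §50], and the finite-group calculations in [AO, §5] and [LO, §5].

**(Q5)** A pullback square of surjective ring maps has a natural Mayer–Vietoris sequence in degrees $\le2$ [Mi, Theorem 6.4], [Bs, Chapter XII]. Applying this to skew polynomial rings gives the same sequence for twisted $NK$-groups. These groups vanish for regular Noetherian rings.

**(Q6)** For finite $F$, restriction identifies $\widetilde K_0(\mathbb ZF)$ with the inverse limit of the groups $\widetilde K_0(\mathbb ZS)$. The limit is over hyperelementary subgroups $S\le F$, under inclusions and conjugations. This is Dress induction [Ol, Chapter 11].

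## 3. Proof of Theorem A

For a $\Gamma$-CW complex $Y$, put
$$\mathcal N_n(Y)=H_n^\Gamma(X\times Y\to Y;\mathbf K).$$
This is a $\Gamma$-homology theory that takes disjoint unions to direct sums, and $\mathcal N_n(\Gamma/V)=N_n(V)$. Write $E=E_{\rm vc}\Gamma$. Since $X\times E\simeq_\Gamma X$, (Q1) gives
$$K_n(\mathbb Z\Gamma)\cong H_n^\Gamma(E;\mathbf K)\cong H_n^\Gamma(X;\mathbf K)\oplus\mathcal N_n(E)\qquad(n\le1).$$
Let $\mathcal L$ be the set of all lines in $X$, regarded as a **discrete** $\Gamma$-set.

**Claim.** *If $V\le\Gamma$ is virtually cyclic, the projection*
$$\mathcal N_n(\mathcal L\times\Gamma/V)=\bigoplus_{\ell\in V\backslash\mathcal L}N_n(V_\ell)\longrightarrow N_n(V)$$
*is surjective for all $n$ and bijective for $n\le1$.*

If $V$ is finite, both sides vanish. Otherwise $V\cap L$ is infinite cyclic and normal in $V$. The group $V$ acts on the plane of lines parallel to $V\cap L$ through a finite quotient, so it preserves some line $\ell_0$. The summand of $\ell_0$ maps isomorphically onto $N_n(V)$.

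Let $\ell\ne\ell_0$. If $V_\ell$ is finite, its summand vanishes. If it is infinite, it contains a nonzero translation, so $\ell$ is parallel to $\ell_0$. An element of $V$ that fixes $\ell$ pointwise preserves $\ell_0$, so it fixes pointwise the plane containing both lines. Thus $V_\ell$ acts on $\ell$ with kernel of order at most 2. By (Q2) and (Q3), $N_n(V_\ell)=0$ for $n\le1$. This proves the claim.

By the claim, the homology theory $Y\mapsto\mathcal N_n(\mathcal L\times Y\to Y)$ vanishes in degrees $n\le2$ on every orbit of $E$. By induction over skeleta, it vanishes on $E$ in those degrees. Each $\Gamma_\ell$ acts properly on $\ell$, so it is virtually cyclic, and hence $\mathcal L\times E\simeq_\Gamma\mathcal L$. For $n\le1$ we obtain
$$\mathcal N_n(E)\cong\mathcal N_n(\mathcal L\times E)\cong\mathcal N_n(\mathcal L)=\bigoplus_{\ell\in\Gamma\backslash\mathcal L}N_n(\Gamma_\ell).$$

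By (Q2) and (Q3), only thick lines contribute. Each thick line is the axis of a half-turn in $\Gamma$. These axes form finitely many orbits because the action is proper and cocompact.

Finally, for $n\le1$ the group $H_n^\Gamma(E\Gamma;\mathbf K)$ is $\{\pm1\}\times\Gamma^{\rm ab}$, $\mathbb Z$ or $0$. It injects into $K_n(\mathbb Z\Gamma)$ through the summand $H_n^\Gamma(X;\mathbf K)$. Dividing by it gives the formula for $Wh_n$. ∎

## 4. Thick lines

If $\ell$ is the axis of a nontrivial rotation in $\Gamma$, then $\Gamma_\ell$ is infinite. Indeed, summing a suitable lattice vector over the powers of the rotation gives a nonzero translation along $\ell$. So (Q2) applies and provides an automorphism $\alpha$ of $F_\ell$.

**Lemma 1.** *Let $\ell$ be thick and $n\in\{0,1\}$. If $F_\ell$ is $D_4$ or $D_6$, we may take $\alpha=1$. If $F_\ell\not\cong D_4$, then $N_n(\Gamma_\ell)\cong(\mathbb Z/2)^\infty$.*

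*Proof.* Let $v$ be a direction vector of $\ell$. Its stabilizer $H_v$ is $C_m$ or $D_m$ with $m\in\{2,4,6\}$, and $\alpha$ is conjugation by an element of $H_v$ normalizing $\pi(F_\ell)$. If $F_\ell$ is $D_4$ or $D_6$, comparing orders gives $\pi(F_\ell)=H_v$. Then $\alpha$ is inner, and a change of generator makes it trivial.

*Case $F_\ell=D_2$.* The normalizer of $\pi(F_\ell)$ in $H_v$ is $D_2$ or $D_4$. So $\alpha^2=1$, and (Q3) applies.

*Case $F_\ell=C_4$.* Use the square $\mathbb ZC_4=\mathbb ZC_2\times_{\mathbb F_2C_2}\mathbb Z[i]$. The automorphism $\alpha$ acts trivially on $\mathbb ZC_2$ and $\mathbb F_2C_2$, and $\mathbb Z[i]$ is regular. By (Q5) and (Q3),
$$NK_n(\mathbb ZC_4,\alpha)\cong\operatorname{coker}\big(NK_{n+1}(\mathbb ZC_2)\to NK_{n+1}(\mathbb F_2C_2)\big).$$
This is independent of $\alpha$, so (Q3) applies again.

*Case $F_\ell=D_6=D_3\times C_2$.* Use the square
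$$\mathbb Z[G\times C_2]=\mathbb ZG\times_{\mathbb F_2G}\mathbb ZG. \tag{1}$$
For $G=C_2$ and $G=D_3$ we have $NK_n(\mathbb ZG)=0$, so $NK_{n+1}(\mathbb F_2G)\to NK_n(\mathbb Z[G\times C_2])$ is onto. Now $\mathbb F_2D_3=\mathbb F_2C_2\times M_2(\mathbb F_2)$, and the second factor is regular. Hence the retraction $D_3\to C_2$, and therefore also the inclusion $C_2\to D_3$, induces an isomorphism on $NK_{n+1}(\mathbb F_2[-])$.

It follows that $NK_n(\mathbb ZD_2)\to NK_n(\mathbb ZD_6)$ is onto. It is injective because $D_2$ is a retract of $D_6$. Now apply (Q3). ∎

**Lemma 2.** *Suppose $F_\ell\cong D_4$, and let $v$ be a direction vector of $\ell$. Then some line has pointwise stabilizer $D_2$. Moreover $d=rs$, where*

- *$r=1$ if some element of $H$ reverses $v$, and $r=2$ otherwise;*
- *$s=2$ if $L=(L\cap v^\perp)\oplus(L\cap\mathbb Rv)$, and $s=1$ otherwise.*

*Proof.* Put the origin on $\ell$. Then $F_\ell=H_v$, and the elements of $\Gamma$ preserving the direction $v$ form $L\rtimes H_v$. The group $L\cap v^\perp$ contains $(1-h)L$ for $h\in H_v$ and is invariant under a quarter-turn, so it is a square lattice. Identify it with $\mathbb Z^2$, on which $H_v$ acts by signed permutations. For $x\in v^\perp$,
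$$F_{x+\ell}\cong\{h\in H_v: x-hx\in\mathbb Z^2\}.$$
This group is $D_2$ for $x=(\frac12,0)$. It is $D_4$ exactly when $x\equiv(0,0)$ or $(\frac12,\frac12)$ modulo $\mathbb Z^2$.

These last two classes of lines are preserved by $H_v$ and permuted by $L$. They remain distinct exactly when the projection of $L$ to $v^\perp$ is $\mathbb Z^2$. So the oriented lines of direction $v$ with pointwise stabilizer $D_4$ form $s$ orbits.

Finally, $H\cap SO(3)$ is $C_4$, $D_4$ or $S_4$, so $H$ is transitive on its quarter-turn axes. Their oriented directions therefore form $r$ orbits. ∎

By (Q2) and Lemma 1, the lines with $F_\ell\cong D_4$ contribute one copy of $NK_n(\mathbb ZD_4)$ for each orbit of oriented lines. By Lemma 2, if there is a thick line, then there is one with $F_\ell\not\cong D_4$. Therefore
$$\bigoplus_\ell N_n(\Gamma_\ell)\cong U_n\quad(n=0,1),\qquad \bigoplus_\ell N_n(\Gamma_\ell)=0\quad(n\le-1). \tag{2}$$

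## 5. Finite stabilizers

For a finite group $F$, let $c(F)$ again count the conjugacy classes of cyclic subgroups of order 6.

**Lemma 3.**

(a) *$\widetilde K_0(\mathbb Z[G\times C_2])\cong\kappa(G)$ for every rotation group $G$.*

(b) *$K_{-1}(\mathbb ZF)\cong\mathbb Z^{c(F)}$ for every finite $F\le\Gamma$.*

(c) *Automorphisms of $C_6$ act trivially on $K_{-1}(\mathbb ZC_6)\cong\mathbb Z$. The map $K_{-1}(\mathbb ZC_6)\to K_{-1}(\mathbb ZD_6)\cong\mathbb Z$ is multiplication by 2.*

*Proof.* For a rotation group $G$, (Q4) gives $K_1(\mathbb ZG)=\pm G^{\rm ab}$ and $K_0(\mathbb ZG)=\mathbb Z$. Also $K_{-1}(\mathbb F_2G)=0$, since $\mathbb F_2G$ is Artinian. The Mayer–Vietoris sequence of (1) therefore gives, naturally in $G$,
$$\widetilde K_0(\mathbb Z[G\times C_2])\cong\operatorname{coker}\big(G\to K_1(\mathbb F_2G)\big), \tag{3}$$
$$0\to\widetilde K_0(\mathbb F_2G)\to K_{-1}(\mathbb Z[G\times C_2])\to K_{-1}(\mathbb ZG)^2\to0, \tag{4}$$
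where $\widetilde K_0(R)=K_0(R)/\mathbb Z[R]$.

(a) For $G=C_1,C_2,C_3,D_3$, the group $G\times C_2$ is isomorphic to a rotation group. By (Q4), only $C_4$, $C_6$ and $A_4$ remain.

For a finite commutative ring, $K_1$ is the unit group. The local ring $\mathbb F_2C_4$ has eight units, so (3) gives $\mathbb Z/2$. The ring $\mathbb F_2C_6\cong(\mathbb F_2\times\mathbb F_4)[u]/(u^2)$ has unit group $C_3\times C_2^3$, so (3) gives $(\mathbb Z/2)^2$.

In $A_4\times C_2$, the only hyperelementary subgroup not isomorphic to a rotation group is the normal subgroup $D_2\times C_2$. Its class group $\mathbb Z/2$ has no nontrivial automorphism, so (Q6) gives $\mathbb Z/2$.

(b) The quotient of $G$ by its largest normal 2-subgroup is $1$, $C_3$ or $D_3$. Accordingly, $\mathbb F_2G$ modulo its radical is $\mathbb F_2$, $\mathbb F_2\times\mathbb F_4$ or $\mathbb F_2\times M_2(\mathbb F_2)$. Thus $\widetilde K_0(\mathbb F_2G)\cong\mathbb Z^e$, where $e=1$ if $3$ divides $|G|$ and $e=0$ otherwise.

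A cyclic subgroup of order 6 in $G\times C_2$ has one of two forms. It may be $C_3\times C_2$, which gives $e$ conjugacy classes by Sylow's theorem. Otherwise it is the graph of one of the two homomorphisms to $C_2$ from a subgroup $C_6\le G$. Hence $c(G\times C_2)=e+2c(G)$.

By (4), the assertion for $G$ implies the assertion for $G\times C_2$. It holds for $G\le S_4$ by (Q4). It therefore holds for $C_6=C_3\times C_2$ and $D_6=D_3\times C_2$, and then in all cases.

(c) By (4), the map in question is $\widetilde K_0(\mathbb F_2C_3)\to\widetilde K_0(\mathbb F_2D_3)$. It is induced by the factorwise inclusion
$$\mathbb F_2\times\mathbb F_4\subset\mathbb F_2C_2\times M_2(\mathbb F_2).$$
The source is generated by $[\mathbb F_4]$, which every automorphism fixes. The target is generated by the simple module of $M_2(\mathbb F_2)$. Induction sends $[\mathbb F_4]$ to $[M_2(\mathbb F_2)]$, which is twice that generator. ∎

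## 6. Proof of Theorem B

By Theorem A and (2), it remains to compute $H_n^\Gamma(X;\mathbf{Wh})$ for $n\le1$. Take any $\Gamma$-CW structure on $X$, and consider the skeletal spectral sequence
$$E^1_{p,q}=\bigoplus_{\text{orbits of }p\text{-cells }\sigma}Wh_q(\Gamma_\sigma)\ \Longrightarrow\ H_{p+q}^\Gamma(X;\mathbf{Wh}).$$
The stabilizer of an edge contains no inversion. The stabilizer of a higher-dimensional cell has order at most 2. By (Q4) and Lemma 3, the only possibly nonzero terms with $q\le1$ are $E^1_{0,0}=T$ and the free abelian groups
$$E^1_{1,-1}\xrightarrow{\ \partial\ }E^1_{0,-1}.$$
Hence the homology is $T\oplus\ker\partial$ in degree $0$, is $\operatorname{coker}\partial$ in degree $-1$, and vanishes in the other degrees $\le1$. We must show that
$$\ker\partial\cong\mathbb Z^\varepsilon,\qquad\operatorname{coker}\partial\cong\mathbb Z^c\oplus(\mathbb Z/2)^\delta. \tag{5}$$

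An isometry of order 6 is either a rotation or has exactly one fixed point. If $\Gamma$ has no rotation of order 6, Lemma 3(b) gives $E^1_{1,-1}=0$ and $E^1_{0,-1}\cong\mathbb Z^c$, as required.

Now let $\rho\in\Gamma$ be a rotation of order 6, and put the origin on its axis $\ell$. The group $H\cap SO(3)$ is $C_6$ or $D_6$. So every sixfold axis is the axis of a rotation $x\mapsto t+\rho x$ with $t\in L\cap\ell^\perp$. On $\ell^\perp$ we have $(1-\rho)\rho=1$, so this axis is $\rho t+\ell$. Thus the sixfold axes are exactly the $L$-translates of $\ell$. In particular they are disjoint, and $\Gamma=L\,\Gamma_\ell$.

Consequently $\partial$ is the direct sum of two maps. One is the corresponding map $\partial_\ell$ for the action of $\Gamma_\ell$ on $\ell$. The other is $0\to\bigoplus_x\mathbb Z^{c(\Gamma_x)}$, summed over the orbits of vertices off the axes.

The kernel and cokernel of $\partial_\ell$ are Bredon homology groups, so we may compute them using a single orbit of edges. Put $F=F_\ell$. This is $C_6$ or $D_6$, so $K_{-1}(\mathbb ZF)\cong\mathbb Z$.

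*Case 1: no element reverses $\ell$.* Then $\partial_\ell=1-\alpha_*\colon\mathbb Z\to\mathbb Z$. This is zero by Lemma 1 if $F=D_6$, and by Lemma 3(c) if $F=C_6$. Its kernel and cokernel are both $\mathbb Z$.

*Case 2: some element reverses $\ell$.* Then $\Gamma_\ell=A*_FB$, where $A$ and $B$ are point stabilizers containing $F$ with index 2, and
$$\partial_\ell\colon\mathbb Z\to\mathbb Z^{c(A)}\oplus\mathbb Z^{c(B)}.$$
If $A$ contains an inversion, then $A=F\times C_2$, so $\partial_\ell$ is split injective. The same applies to $B$.

Suppose neither contains an inversion. Then each is isomorphic to a rotation group properly containing $C_6$, so $A\cong B\cong D_6$ and $F=C_6$. The elements of $A\setminus F$ and $B\setminus F$ reverse $\ell$ and invert $\rho$, so they are half-turns. Hence $\Gamma=L\,\Gamma_\ell$ preserves orientation, $H=\pi(A)$, and $\Gamma=L\rtimes A$ is P622. Conversely, P622 has a reversed sixfold axis and no inversion. Here Lemma 3(c) gives $\partial_\ell=(2,-2)$, which is injective with cokernel $\mathbb Z\oplus\mathbb Z/2$.

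It remains to check the rank. In Case 1, $\operatorname{coker}\partial_\ell$ has rank 1. In Case 2 it has rank $1+(c(A)-1)+(c(B)-1)$. In both cases this counts the single class of rotation subgroups $C_6$, together with the other classes of subgroups $C_6$ whose fixed point lies on an axis. The vertices off the axes account for all remaining classes. This proves (5). ∎

## 7. Proof of Theorem C

Let $\Gamma=L\rtimes H$ and $\mathbb T=X/L$. The $\Gamma$-orbits on $X$ correspond to the $H$-orbits on $\mathbb T$, and $\pi$ identifies the stabilizers.

We use the standard coordinates for the Bravais lattices [IT]. In the orthorhombic, tetragonal and cubic cases, $H$ consists of signed permutation matrices, which are diagonal in the orthorhombic case. The lattice is one of
$$\mathrm P=\mathbb Z^3,\quad \mathrm I=\mathrm P+\mathbb Z(\tfrac12,\tfrac12,\tfrac12),\quad \mathrm C=\mathrm P+\mathbb Z(\tfrac12,\tfrac12,0),\quad \mathrm F=\mathrm C+\mathbb Z(\tfrac12,0,\tfrac12).$$
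In the hexagonal case $L=\Lambda\oplus\mathbb Z$, where $\Lambda$ is the triangular plane lattice.

**Thick lines, $d$ and $\varepsilon$.** For a line $\ell$ of direction $v$, the group $F_\ell$ embeds in $H_v$, with equality for $\ell=\mathbb Rv$. So a thick line exists exactly when $H$ contains a quarter-turn or reflections in two perpendicular planes. This gives the third column.

Likewise, $d>0$ exactly when $H$ is $4mm$, $4/mmm$ or $m\bar3m$. In Lemma 2 we have $r=2$ only for $4mm$, and $s=2$ only for P. This gives $d$. Finally, $\varepsilon=1$ exactly when $H$ has a sixfold axis that it does not reverse, that is, for $H=6$ and $6mm$.

**The number $c$.** An element of order 6 in $O(3)$ has the form $\rho$, $-\rho^2$ or $-\rho$, where $\rho$ is a rotation of order 6. These are the types $6$, $\bar3$ and $\bar6$. A cyclic subgroup of order 6 is determined by its type and its subgroup of order 3. By Sylow's theorem, $H$ has at most one conjugacy class of each type.

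Type $6$ contributes 1 to $c$, by §6. For $h$ of either other type, the lifts of $\langle h\rangle$ to $\Gamma$ correspond to their fixed points. Their conjugacy classes therefore correspond to the orbits of the normalizer $N_H\langle h\rangle$ on the group $\mathbb T^h$, which has order $|\det(1-h)|$.

- For type $\bar3$, this order is 2, so there are 2 orbits.
- For type $\bar6$, we have $\mathbb T^h\cong\mathbb Z/6$. There are 6 orbits if the normalizer acts trivially, and 4 otherwise.

For type $\bar6$, the action is trivial if $H=\bar6$ and nontrivial if $-1\in H$. For $H=\bar6m2$, note that the two points of order 3 in $\mathbb T^h$ are the centres of the triangles of $\Lambda$. Mirrors along the altitudes ($\mathrm P\bar6m2$) fix these points, and mirrors along the edges ($\mathrm P\bar62m$) exchange them.

The groups $6/m$ and $6/mmm$ contain all three types, so $c=1+2+4=7$. Every other point group contains at most one type. This gives the column $c$.

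**The group $T$.** If $-1\notin H$, then $T=0$. Otherwise $H=G\times\{\pm1\}$, and the centres of inversion give the eight points of $\frac12L/L$. Let $\mathcal A$ be the $G$-set of the three coordinate axes, and put $w=(\frac12,\frac12,\frac12)$. The eight points decompose as follows.

- **P:** the fixed points $0$ and $w$, and two copies $\{\frac12e_i\}$ and $\{w+\frac12e_i\}$ of $\mathcal A$.
- **I:** the fixed point $0$, one copy $\{\frac12e_i\}$ of $\mathcal A$, and the four points $\frac14(1,\pm1,\pm1)$. These four are permuted like the body diagonals of a cube. Their stabilizers lie in $D_3$ and contribute nothing.
- **F:** the fixed points $0$ and $w$, and the six points $\frac14(e_i\pm e_j)$ with $i<j$. For $G=S_4$, these six form one orbit with stabilizer $D_2$. For $G=D_2$ or $A_4$, their stabilizers have order 2.
- **C**, with $G=D_2$: the fixed points $0,\frac12e_1,\frac12e_3,\frac12(e_1+e_3)$, and four points with stabilizer of order 2.
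- **Hexagonal:** two fixed points and two orbits of size 3.

In the hexagonal case this gives $T=\kappa(C_6)^2=(\mathbb Z/2)^4$ for $6/m$, and $T=\kappa(D_6)^2\oplus\kappa(D_2)^2=(\mathbb Z/2)^6$ for $6/mmm$. If $G$ embeds in $D_3$, then $T=0$.

For the remaining groups, the orbits on $\mathcal A$ have the following stabilizers, which determine $T$ for the lattice I.

| $H$ | $G$ | Stabilizers on $\mathcal A$ | $T$ for I |
|---|---|---|---|
| $mmm$ | $D_2$ | $D_2,D_2,D_2$ | $(\mathbb Z/2)^4$ |
| $4/m$ | $C_4$ | $C_4,C_2$ | $(\mathbb Z/2)^2$ |
| $4/mmm$ | $D_4$ | $D_4,D_2$ | $\mathbb Z/2\oplus(\mathbb Z/4)^2$ |
| $m\bar3$ | $A_4$ | $D_2$ | $(\mathbb Z/2)^2$ |
| $m\bar3m$ | $S_4$ | $D_4$ | $(\mathbb Z/4)^2$ |

For P, the group $T$ is two copies of the value for I. For F it is $\kappa(G)^2$, with an extra $\mathbb Z/2$ when $G=S_4$. For C it is $(\mathbb Z/2)^4$. This gives the last column and completes the proof. ∎
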